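\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\del{\partial}
\def\bF{\mathbf F}
\def\Sigmacirc{{}^{\circ}\Sigma^{n}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gsh}{gsh}

\title[A short proof of the $\Sigma^n$ criterion]{A short proof of the $\Sigma^n$ criterion for $G$-modules over $CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20J05}
\keywords{Bieri-Neumann-Strebel-Renz invariant, $CAT(0)$ space, finitary map, controlled acyclicity}

\begin{document}

\begin{abstract}
Let $G$ act by isometries on a proper $CAT(0)$ space $M$, and let $A$ be a $G$-module of type $FP_n$. Bieri and Geoghegan associate to these data two subsets of $\del M$, one geometric and one dynamical. Their $\Sigma^n$ criterion says that a point belongs to the second exactly when the closure of its orbit lies in the first. We give a short, self-contained proof. We then reprove their theorem on finiteness properties over point stabilizers, without using almost geodesic completeness.
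\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The invariants of Bieri-Neumann-Strebel \cite{BNS87} and Bieri-Renz \cite{BR88} record the directions, in a Euclidean space on which $G$ acts by translations, in which a free resolution is acyclic over half spaces. Their usefulness rests on a criterion \cite[Theorem 4.1]{BR88}: a direction has this property if and only if an equivariant chain map pushes the relevant skeleton that way.

Bieri and Geoghegan replaced the Euclidean space by a proper $CAT(0)$ space $M$. The group now moves the points of $\del M$, and equivariant maps have to give way to finitary ones. They proved the resulting criterion in homotopy in \cite{BG03}, for modules in dimension zero in \cite{BG16}, and for modules in all dimensions in \cite{BG}, where the rest of the theory is built on it. This last theorem is our subject.

\subsection{The geometric invariant}

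Throughout, $G$ is any group acting by isometries on the proper $CAT(0)$ space $(M,d)$, and $\del M$ has the cone topology. Fix $b\in M$. The Busemann function $\beta_e$ at $e\in\del M$ is normalized to vanish at $b$ and to increase towards $e$.

Let $n\ge0$, and let $\bF\twoheadrightarrow A$ be a free $\Z G$-resolution in which $F_i$ has a basis $X_i$, finite for $i\le n$. The members of $GX_i$ are the \emph{cells}. We put $F_{-1}=A$ and write $\del$ also for the augmentation, so that every element of $A$ is a cycle of degree $-1$. The skeleton $\bF^{(i)}$ consists of the degrees $-1,\dots,i$. A \emph{filling} of a cycle $z$ is a chain $c$ with $\del c=z$.

A \emph{control map} $h$ assigns a non-empty finite subset of $M$ to each cell, equivariantly. For a chain $c$, let $h(c)$ be the union of these sets over the cells occurring in $c$, and let $h(a)=\emptyset$ for $a\in A$. The \emph{valuation} at $e$ is
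$$v_e(c)=\min\beta_e(h(c))\in\R\cup\{\infty\}.$$
The point $e$ lies in $\Sigma^n(M;A)$ if there is a \emph{lag} $\lambda:\R\to[0,\infty)$, with $s-\lambda(s)\to\infty$ as $s\to\infty$, such that every cycle $z$ of degree $<n$ with $v_e(z)\ge s$ has a filling $c$ with $v_e(c)\ge s-\lambda(s)$.

\subsection{The dynamical invariant}

An additive map $f$ between $G$-modules is \emph{$G$-finitary} if $f(c)\in\Phi(c)$ for all $c$, where $\Phi$ is some $G$-map (a \emph{volley}) whose values are finite sets. The point $e$ lies in $\Sigmacirc(M;A)$ if there are a $G$-finitary chain map $\varphi:\bF^{(n)}\to\bF^{(n)}$, equal to the identity on $A$, and a number $\delta>0$, such that $v_e(\varphi c)\ge v_e(c)+\delta$ for all $c$. Such a $\varphi$ is a \emph{push towards} $e$.

Neither invariant depends on $\bF$ or $h$. We will not need this, as our arguments apply to every choice.

\subsection{The main results}

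We reprove the following two theorems of \cite{BG}.

\begin{thm}[$\Sigma^n$ criterion]\label{criterion}
A point $e\in\del M$ lies in $\Sigmacirc(M;A)$ if and only if $\cl(Ge)\subseteq\Sigma^n(M;A)$.
\end{thm}

\begin{thm}\label{stabilizer}
For a cocompact action with discrete orbits, the equality $\Sigma^n(M;A)=\del M$ holds exactly when $A$ is of type $FP_n$ over the stabilizer $G_b$.
\end{thm}

Theorem \ref{criterion} is proved in Sections \ref{families} and \ref{characterization}, together with its uniform version \cite[Theorem 7.4]{BG}. Section \ref{meaning} is needed only for Theorem \ref{stabilizer}. Beyond basic homological algebra, we quote only standard facts on $CAT(0)$ spaces from \cite{BH99}. The openness, Novikov homology and product theorems of \cite{BG} are not treated.

\subsection{Comparison with earlier proofs}

The difficulty in Theorem \ref{criterion} is that the lag may vary wildly with the boundary point, while a finitary map has only finitely many chains to choose from. In \cite{BG} the lag is first made uniform, and only then is a push extended to the next skeleton. This takes a comparison theorem valid for all selections from a volley at once (Proposition 2.5 and Corollary 2.6 there), and a separate argument making the lag in the new dimension constant and uniform (Proposition 7.2(ii) and Corollary 7.3). The converse uses a construction from \cite{BG16} of pushes towards limit points of an orbit (Theorems 4.3 and 5.2).

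Here these three steps are dropped. We leave the lags as they are, and iterate the push as often as each boundary point requires. Different neighborhoods then use different powers $\varphi^k$, but each of these is joined to one fixed power $\varphi^m$ by a chain homotopy with a bound independent of $k$. For the converse we observe that an inequality involving finitely many chains is a closed condition on $\del M$, so no limit of maps has to be formed. Dimension zero needs no separate treatment.

Several ingredients are inherited. Iterating a push belongs to the method of \cite{BR88}. The telescoping homotopy \eqref{telescope}, the extension formula in Lemma \ref{basic}(i), and the use of compactness of $\del M$ to obtain finitely many fillings all occur in \cite[\S7]{BG}. Lemma \ref{homotopy} is the easy case of the finitary comparison theorem, proved by the lifting argument of \cite[\S2.1]{BG16}.

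The proof of Theorem \ref{stabilizer} in \cite{BG} relies on the theorem of Geoghegan and Ontaneda \cite{GO07} that non-compact cocompact proper $CAT(0)$ spaces are almost geodesically complete. We use instead the continuity of valuations on $M\cup\del M$. The final step is Brown's criterion \cite{Br87}, as in \cite{BG}; we prove the version for modules that is required.

\section{Finitary families}\label{families}

\subsection{Valuations}

The space $\overline M=M\cup\del M$ and its closed subset $\del M$ are compact. If we put $\beta_q(p)=d(q,b)-d(q,p)$ for $q\in M$, then $q\mapsto\beta_q(p)$ is continuous on $\overline M$ for each $p\in M$ \cite[Chapter II.8, especially Theorem 8.13]{BH99}. Each $\beta_e$ is $1$-Lipschitz, and $\beta_{ge}(gp)=\beta_e(p)+\beta_{ge}(gb)$. Consequently:
\begin{enumerate}[(V1)]
\item $v_e(c\pm c')\ge\min\{v_e(c),v_e(c')\}$;
\item $v_{ge}(gc)=v_e(c)+\beta_{ge}(gb)$;
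\item for each $c$, the function $e\mapsto v_e(c)$ is continuous (it is the constant $\infty$ when $h(c)=\emptyset$).
\end{enumerate}

\subsection{Families of additive maps}

Let $I$ be a $G$-set. A \emph{finitary family} is a collection $f=(f_\omega)_{\omega\in I}$ of additive maps $F_i\to F_j$ such that
$$f_{g\omega}(gc)=gf_\omega(c),\qquad\text{and}\qquad\{f_\omega(c)\mid\omega\in I\}\text{ is finite for each }c.$$
Each $f_\omega$ is then $G$-finitary, these finite sets forming a volley. A $G$-homomorphism such as $\del$ is a constant finitary family. Sums and composites of finitary families, formed index by index, are finitary.

We say that $I$ is \emph{over} $\del M$ if a $G$-map $I\to\del M$, $\omega\mapsto e_\omega$, is given. We then write $v_\omega$ for $v_{e_\omega}$, and $\gsh(f)\ge a$ means that
$$v_\omega(f_\omega c)\ge v_\omega(c)+a\quad\text{for all }\omega\text{ and }c.$$
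These lower bounds add under composition. A \emph{push of $\bF^{(i)}$ over $I$} is a finitary family $\varphi$ of chain endomorphisms of $\bF^{(i)}$, equal to the identity on $A$, with $\gsh(\varphi)\ge\delta$ for some $\delta>0$.

\begin{lemma}\label{basic}
Let $0\le i\le n$, and consider finitary families $f$ defined on $F_i$.
\begin{enumerate}[\rm(i)]
\item The chains $f_\omega(x)$, for $x\in X_i$ and $\omega\in I$, determine $f$. They may be prescribed freely, provided that only finitely many chains are used.
\item If $v_\omega(f_\omega x)\ge v_\omega(x)+a$ for all $x\in X_i$ and $\omega\in I$, then $\gsh(f)\ge a$.
\item $f$ has a \emph{displacement bound}: a number $\mu\ge0$ such that $h(f_\omega c)$ lies in the $\mu$-neighborhood of $h(c)$ for all $\omega$ and $c$. In particular $\gsh(f)\ge-\mu$ when $I$ is over $\del M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), one must put $f_\omega(gx)=gf_{g^{-1}\omega}(x)$, and this defines a finitary family. By this formula and (V2), the inequality in (ii) passes from $X_i$ to all cells, and by (V1) to all chains. The assertion in (iii) holds for $c\in X_i$ by finiteness, and passes to cells and chains in the same way.
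\end{proof}

\subsection{Powers of a chain map}

\begin{lemma}\label{homotopy}
Let $\varphi$ be a finitary family of chain endomorphisms of $\bF^{(n-1)}$, equal to the identity on $A$. There is a finitary family $\sigma:\bF^{(n-1)}\to\bF^{(n)}$ of degree one, zero on $A$, with $\del\sigma+\sigma\del=1-\varphi$.
\end{lemma}

\begin{proof}
Suppose $\sigma$ is defined below degree $i$. The chains $x-\varphi_\omega x-\sigma_\omega\del x$, for $x\in X_i$ and $\omega\in I$, are cycles, and they form a finite set. Choose one filling of each member of this set, and take these as the values $\sigma_\omega(x)$.
\end{proof}

For $0\le m\le k$ and every cycle $z$ of degree $<n$ we obtain
\begin{equation}\label{telescope}
\varphi^mz-\varphi^kz=\del\tau^{m,k}z,\qquad\text{where }\tau^{m,k}=\sum_{m\le j<k}\sigma\varphi^j.
\end{equation}
If $\varphi$ is a push with $\gsh(\varphi)\ge\delta>0$, and $\mu$ is a displacement bound for $\sigma$, then (V1) gives
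\begin{equation}\label{tail}
\gsh(\tau^{m,k})\ge m\delta-\mu\qquad\text{for every }k\ge m.
\end{equation}
If $\varphi$ is defined on all of $\bF^{(n)}$ and $z=\del c$, then \eqref{telescope} with $m=0$ gives
\begin{equation}\label{refill}
z=\del(\varphi^kc+\tau^{0,k}z).
\end{equation}

\section{Characterization of the dynamical invariant}\label{characterization}

\subsection{Statement}

\begin{thm}\label{main}
Let $I$ be a $G$-set over $\del M$, and let $E=\cl\{e_\omega\mid\omega\in I\}$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $E\subseteq\Sigma^n(M;A)$;
\item there is a push of $\bF^{(n)}$ over $I$;
\item $E\subseteq\Sigma^n(M;A)$, and one constant serves as a lag at every point of $E$.
\end{enumerate}
\end{thm}

Since (iii) trivially implies (i), there are two implications to prove.

\subsection{From pushing to acyclicity}

\begin{proof}[Proof of {\rm(ii)} $\Rightarrow$ {\rm(iii)}]
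Let $\varphi$ be the push, with $\delta$, $\tau$ and $\mu$ as in \eqref{tail}. Let $e\in E$, and let $z$ be a cycle of degree $<n$ with $v_e(z)\ge s$. Choose any filling $c$ of $z$, and then $k$ with $v_e(c)+k\delta\ge s$. By \eqref{refill}, the chains $\varphi_\omega^kc+\tau_\omega^{0,k}z$, $\omega\in I$, form a finite set $C$ of fillings of $z$. Consider the points $e'\in\del M$ at which
$$v_{e'}(c')\ge\min\{v_{e'}(c)+k\delta,\ v_{e'}(z)-\mu\}\quad\text{for some }c'\in C.$$
They form a closed set by (V3), and this set contains every $e_\omega$ by \eqref{tail}. Hence it contains $e$. So $z$ has a filling $c'$ with $v_e(c')\ge s-\mu$, and $\mu$ is the required lag.
\end{proof}

\subsection{From acyclicity to pushing}

\begin{proof}[Proof of {\rm(i)} $\Rightarrow$ {\rm(ii)}]
We use induction on $n$. The identity of $A$ is a push of $\bF^{(-1)}$, so we may assume given a push $\varphi$ of $\bF^{(n-1)}$ over $I$, with $\delta$, $\tau$ and $\mu$ as in \eqref{tail}. Let $L$ be a displacement bound for $\del$ on $F_n$, and fix $m$ with
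$$m\delta\ge\mu+L+1.$$
We will extend $\varphi^m$ to a push $\psi$ of $\bF^{(n)}$. Fix $x\in X_n$ and put $z=\del x$. By Lemma \ref{basic}, it suffices to choose chains $\psi_\omega(x)$, from a finite set, so that
\begin{equation}\label{goal}
\del\psi_\omega(x)=\varphi_\omega^mz\qquad\text{and}\qquad v_\omega(\psi_\omega(x))\ge v_\omega(x)+1.
\end{equation}
As $E$ is compact, it is enough to show that each $e\in E$ has a neighborhood $U$ such that this can be done for those $\omega$ with $e_\omega\in U$.

Since $e\in\Sigma^n(M;A)$, there is $k\ge m$, depending on $e$, such that every $(n-1)$-cycle $w$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $v_e(w)<v_e(x)+k\delta-L$;
\item $w$ has a filling $c_w$ with $v_e(c_w)>v_e(x)+1$.
\end{enumerate}
For each of the finitely many cycles $w=\varphi_\omega^kz$, $\omega\in I$, select an alternative that holds, and in case (b) select $c_w$. By (V3), these finitely many strict inequalities remain true on a neighborhood $U$ of $e$.

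Now let $e_\omega\in U$ and $w=\varphi_\omega^kz$. We have $v_\omega(w)\ge v_\omega(x)-L+k\delta$, so the alternative selected for $w$ was (b). Put
$$\psi_\omega(x)=c_w+\tau_\omega^{m,k}z.$$
Only finitely many chains arise in this way. By \eqref{telescope}, the boundary of $\psi_\omega(x)$ is $\varphi_\omega^mz$. Finally, $v_\omega(c_w)>v_\omega(x)+1$ by the choice of $U$, while \eqref{tail} gives
$$v_\omega(\tau_\omega^{m,k}z)\ge v_\omega(x)-L+m\delta-\mu\ge v_\omega(x)+1.$$
This proves \eqref{goal}.
\end{proof}

\subsection{The criterion and its uniform version}

\begin{proof}[Proof of Theorem \ref{criterion}]
Apply Theorem \ref{main} to $I=G$ with $e_g=ge$, so that $E=\cl(Ge)$. If $(\varphi_g)$ is a push over $G$, then $\varphi_1$ is a push towards $e$. Conversely, let $\varphi$ be a push towards $e$ with volley $\Phi$, and put $\varphi_g(c)=g\varphi(g^{-1}c)$. Then $\varphi_g(c)\in g\Phi(g^{-1}c)=\Phi(c)$, so $(\varphi_g)$ is a finitary family. By (V2) it is a push over $G$.
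\end{proof}

Taking $I=E$ in Theorem \ref{main} gives:

\begin{cor}\label{uniform}
Let $E$ be a closed $G$-invariant subset of $\Sigma^n(M;A)$. Then one constant lag serves for all of $E$. There are pushes $\varphi_e$ towards the points $e\in E$, with a common volley and a common $\delta$, such that $\varphi_e$ commutes with the stabilizer of $e$. \hfill$\square$
\end{cor}

In particular, when $G$ fixes $e$ we recover the equivariant push of \cite{BR88}.

\section{The case $\Sigma^n(M;A)=\del M$}\label{meaning}

\subsection{Acyclicity over points of $M$}

For $q\in M$ let $D_q(c)=\max\{d(q,p)\mid p\in h(c)\}$, with $\max\emptyset=-\infty$. Then $D_{gq}(gc)=D_q(c)$ and $D_q(c\pm c')\le\max\{D_q(c),D_q(c')\}$. Setting
$$v_q(c)=\min\beta_q(h(c))=d(q,b)-D_q(c)$$
extends the function in (V3) continuously to $\overline M$.

We say that $\bF$ is $CA^{n-1}$ \emph{over} $M$ if for each $r\ge0$ there is $r'\ge0$ such that, for all $q\in M$, every cycle $z$ of degree $<n$ with $D_q(z)\le r$ has a filling $c$ with $D_q(c)\le r'$. The next statement is contained in \cite[Theorem 8.9]{BG}.

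\begin{thm}\label{points}
$\Sigma^n(M;A)=\del M$ if and only if $\bF$ is $CA^{n-1}$ over $M$.
\end{thm}

\subsection{From endpoints to points}

Assume $\Sigma^n(M;A)=\del M$. Let $\lambda$ be a constant lag for all of $\del M$ (Corollary \ref{uniform}), and let $L$ be a displacement bound for $\del$ on $\bF^{(n)}$. We claim that for $-1\le i\le n$ and $N>0$ there are $R\ge0$ and a finitary family $(\varphi_q)_{q\in M}$ of chain endomorphisms of $\bF^{(i)}$, equal to the identity on $A$, with
\begin{equation}\label{inward}
D_q(\varphi_qc)\le\max\{D_q(c)-N,\ R\}\quad\text{for all }q\text{ and }c.
\end{equation}
This is trivial for $i=-1$. For $i\ge0$ put $N'=N+\lambda+1$, and take $\varphi$ on $\bF^{(i-1)}$ satisfying \eqref{inward} with $N'+L$ and some $R'$ in place of $N$ and $R$. As in Lemma \ref{basic}, we need only define $\varphi_q(x)$ and check \eqref{inward} for each $x\in X_i$.

The cycles $\varphi_q\del x$ form a finite set $W$. For $e\in\del M$ and $w\in W$, either $v_e(w)<v_e(x)+N'$, or $w$ has a filling $c$ with $v_e(c)>v_e(x)+N$. These inequalities persist on a neighborhood of $e$ in $\overline M$. Finitely many such neighborhoods cover $\del M$, and so they cover all of $M$ outside a bounded set $B$. Thus there is a finite set $C$ of chains such that, for $q\in M-B$ and $w\in W$, either
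$$D_q(w)>D_q(x)-N',\quad\text{or}\quad w\text{ has a filling }c\in C\text{ with }D_q(c)<D_q(x)-N.$$
Enlarge $B$ so that $D_q(x)-N'\ge R'$ outside $B$. For $q\notin B$, the inductive hypothesis excludes the first alternative for $w=\varphi_q\del x$, and we let $\varphi_q(x)$ be the filling provided by the second. For $q\in B$, let $\varphi_q(x)$ be a filling of $\varphi_q\del x$, using one fixed filling for each member of $W$. Then $D_q(\varphi_qx)$ is bounded on $B$, so \eqref{inward} holds for large $R$. The claim follows.

Now take $i=n$ and $N=1$. Let $\sigma$ be given by Lemma \ref{homotopy}, with displacement bound $\mu$. If $z=\del c$ has degree $<n$ and $D_q(z)\le r$, then $D_q(\varphi_q^jz)\le\max\{r,R\}$ for all $j$, and $D_q(\varphi_q^kc)\le R$ for large $k$. So \eqref{refill} gives a filling of $z$ with $D_q\le\max\{r,R\}+\mu$. Hence $\bF$ is $CA^{n-1}$ over $M$.

\subsection{From points to endpoints}

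Assume that $\bF$ is $CA^{n-1}$ over $M$, and fix $e\in\del M$ and $t>0$. Let $L$ bound the diameters of the sets $h(y)\cup h(\del y)$ for the cells $y$ of $\bF^{(n)}$. For each such cell choose $p_y\in h(y)$, and let $q_y$ be the point at distance $t$ along the ray from $p_y$ to $e$. Then $\beta_e(q_y)=\beta_e(p_y)+t$. The distance between asymptotic rays is convex and bounded, hence non-increasing \cite[II.2.2]{BH99}. So $d(q_y,q_{y'})\le L$ whenever $y'$ occurs in $\del y$.

Put $r_{-1}=0$ and $r_i=(r_{i-1}+L)'$; these numbers do not depend on $t$. Starting from the identity of $A$, we define an additive chain endomorphism $\varphi$ of $\bF^{(n)}$ with $D_{q_y}(\varphi y)\le r_i$ for every $i$-cell $y$. This is possible because, inductively, $\varphi\del y$ is a cycle with $D_{q_y}(\varphi\del y)\le r_{i-1}+L$. Taking $t=1+\max_ir_i$, we get
$$v_e(\varphi y)\ge\beta_e(q_y)-r_i\ge v_e(y)+1.$$
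Next define $\sigma$ on $\bF^{(n-1)}$, zero on $A$, by letting $\sigma y$ be a filling of the cycle $y-\varphi y-\sigma\del y$. By induction on the degree, $D_{p_y}$ of this cycle is bounded independently of $y$, so we can arrange that $D_{p_y}(\sigma y)\le\mu$ for a constant $\mu\ge0$. Then $v_e(\sigma c)\ge v_e(c)-\mu$ for all $c$.

The identity \eqref{refill} is formal, and holds for these maps too. For large $k$ it gives any cycle $z$ of degree $<n$ with $v_e(z)\ge s$ a filling of valuation $\ge s-\mu$. Thus $e\in\Sigma^n(M;A)$, and Theorem \ref{points} is proved. \hfill$\square$

\subsection{Discrete orbits}

The following is the module version of \cite[Theorem 2.2]{Br87}.

\begin{lemma}\label{brown}
Let $\bF\twoheadrightarrow A$ be a free resolution over a group $H$. For $0\le i\le n$, suppose that $F_i$ is an increasing union of finitely generated $H$-submodules $F_i[r]$, $r\ge0$, and put $F_{-1}[r]=A$. Then $A$ is of type $FP_n$ over $H$ if and only if for each $r$ there is $r'$ such that, for $-1\le i<n$, every cycle in $F_i[r]$ has a filling in $F_{i+1}[r']$.
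\end{lemma}

\begin{proof}
Given another free $H$-resolution $\mathbf P$ of $A$, choose $H$-chain maps $\alpha:\mathbf P\to\bF$ and $\alpha':\bF\to\mathbf P$ over the identity of $A$. Choose $H$-homotopies $\eta$ and $\eta'$, zero on $A$, with $1-\alpha\alpha'=\del\eta+\eta\del$ and $1-\alpha'\alpha=\del\eta'+\eta'\del$.

If $A$ is of type $FP_n$, take $\mathbf P$ finitely generated in degrees $\le n$. For a cycle $z\in F_i[r]$ write $\alpha'z=\del c$. Then $z=\del(\alpha c+\eta z)$, and this filling lies in the finitely generated module $\alpha(P_{i+1})+\eta(F_i[r])$, hence in some $F_{i+1}[r']$ independent of $z$.

Conversely, suppose that $P_j$ is finitely generated for $0\le j\le i$, where $-1\le i<n$. Then $\alpha(P_i)\subseteq F_i[r]$ for some $r$. For a cycle $z\in P_i$ write $\alpha z=\del c$ with $c\in F_{i+1}[r']$. Then $z=\del(\alpha'c+\eta'z)$. So the module of $i$-cycles of $\mathbf P$ is the image under $\del$ of the finitely generated module $\alpha'(F_{i+1}[r'])+\eta'(P_i)$. We may therefore rechoose $P_{i+1}$ to be finitely generated, and continue by induction.
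\end{proof}

\begin{proof}[Proof of Theorem \ref{stabilizer}]
Put $H=G_b$ and $F_i[r]=\{c\in F_i\mid D_b(c)\le r\}$. A discrete orbit of an isometric action is uniformly discrete, so it meets each bounded subset of the proper space $M$ in a finite set. For $x\in X_i$, the inequality $D_b(gx)=D_{g^{-1}b}(x)\le r$ therefore confines $g$ to finitely many cosets $Hg$. Thus $F_i[r]$ is a finitely generated $H$-module for $0\le i\le n$.

By Lemma \ref{brown}, $A$ is of type $FP_n$ over $H$ if and only if the condition defining $CA^{n-1}$ holds at the single point $q=b$. By equivariance it then holds on $Gb$ with the same $r'$. By cocompactness every point of $M$ lies within a fixed distance $\rho$ of $Gb$, so the condition holds on $M$ with $(r+\rho)'+\rho$ in place of $r'$. Theorem \ref{points} completes the proof.
\end{proof}

\end{document}
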